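\documentclass[twoside,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\Av}{\mathbb{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Br}{\mathsf{B}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\sgn}{\operatorname{sgn}}
\allowdisplaybreaks[4]
\begin{document}
\title{A logarithmic term in the free energy of directed polymers in $1+1$ dimensions at high temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The free energy of the $1+1$-dimensional directed polymer is known to satisfy $F(\beta)\sim-\beta^4/6$ as $\beta\to0$. For every environment with unit variance and small exponential moments, we prove that
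\[
F(\beta)=-\frac{\beta^4}{6}+\sum_{k=5}^9c_k\beta^k+\Big(\frac{128\,\kappa_3^2}{45\sqrt3\,\pi}+o(1)\Big)\beta^{10}\log\frac1{|\beta|},
\]
where $\kappa_3$ is the third cumulant of the environment and the $c_k$ are explicit. In particular, $F$ has no asymptotic power series at $\beta=0$ when $\kappa_3\ne0$.
\end{abstract}

\noindent{\bf Key words:} Directed polymers, Free energy, High temperature expansion, Stein's method.

\medskip
We write $Q[X]$ for the expectation of $X$ under a measure $Q$, and $\|X\|_r$ for its $L^r$-norm. For functions on $\mathbb Z$ we set $(f,k)=\sum_xf(x)k(x)$ and
\[
Pf(x)=\tfrac12\big(f(x+1)+f(x-1)\big),\qquad \delta f(x)=\tfrac12\big(f(x+1)-f(x-1)\big).
\]
The $j$-step kernel of simple random walk is $p_j$.

\section{Introduction and main result}

A directed polymer is a random walk reweighted by an i.i.d.\ space-time potential; see \cite{Com} for a survey. In dimension $1+1$, the gap $F(\beta)$ between the quenched and annealed free energies is negative for all $\beta\neq0$ \cite{CV} and is of order $\beta^4$ \cite{Lac,Wat,AY}. Nakashima proved that $F(\beta)/\beta^4\to-1/6$, first under a concentration hypothesis \cite{Nak19} and later without it \cite{Nak25}. Both proofs rest on the weak convergence to the continuum polymer \cite{AKQ} and give no rate. We know of no earlier result on the subsequent terms for a general environment.

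The free energy of the solvable log-gamma polymer \cite{Sep} has an expansion in powers of the variance of the weights, to all orders. One may ask whether $F$ always has an expansion in powers of $\beta$. We show that it has one up to order nine, and that in general it has none at order ten.

\subsection{Model and main result}

\begin{itemize}
\item (Environment) Under $Q$, the variables $\eta(n,x)$ are i.i.d.\ with variance $1$, and $\lambda(\beta)=\log Q[e^{\beta\eta}]$ is finite in a neighborhood of $0$. The cumulants of $\eta$ are $\kappa_k$.
\item (Walk) Under $P_S$, $S$ is simple random walk on $\mathbb Z$ started at $0$.
\end{itemize}
With $\zeta_{n,x}=e^{\beta\eta(n,x)-\lambda(\beta)}$, the partition function and the free energy are
\[
W_N=P_S\Big[\prod_{n=1}^N\zeta_{n,S_n}\Big],\qquad F(\beta)=\lim_{N\to\infty}\frac1NQ[\log W_N]=\sup_N\frac1NQ[\log W_N].
\]
We put
\[
v=Q[(\zeta-1)^2],\qquad s=\frac v{1+v},\qquad \Delta=Q[(\zeta-1)^3]-\frac{4v^2}{1-v},
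\]
and
\[
\Pi(\beta)=-\frac{s^2}6+\frac{7s^4}{60}+\frac{16}{45}s^2(1-6s)\Delta .
\]
These are explicit analytic functions of $\beta$ near $0$, with $v=\beta^2+O(\beta^3)$ and $\Delta=\kappa_3\beta^3+O(\beta^4)$.

\begin{thm}\label{main}
As $\beta\to0$,
\[
F(\beta)=\Pi(\beta)+\Big(\frac{128\,\kappa_3^2}{45\sqrt3\,\pi}+o(1)\Big)\beta^{10}\log\frac1{|\beta|}.
\]
If $\kappa_3=0$, then $F(\beta)=\Pi(\beta)+O(\beta^{10})$. If $\eta$ is Gaussian, then $F(\beta)=\Pi(\beta)+O(|\beta|^{12-\e})$ for every $\e>0$.
\end{thm}

Expanding $\Pi$ gives the following.

\begin{cor}
$F$ has an expansion in powers of $\beta$ up to order nine, which begins
\[
-\frac{\beta^4}6-\frac{\kappa_3}3\beta^5+\Big(\frac{1-\kappa_3^2}6-\frac{7\kappa_4}{36}\Big)\beta^6+\Big(\frac{77\kappa_3}{90}-\frac{7\kappa_3\kappa_4}{36}-\frac{\kappa_5}{12}\Big)\beta^7+\cdots.
\]
If $\kappa_3\neq0$, then $F$ is not ten times differentiable at $0$. In the Gaussian case,
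\[
F(\beta)=-\frac{\beta^4}6+\frac{\beta^6}6-\frac{121}{360}\beta^8+\frac78\beta^{10}+O(|\beta|^{12-\e}).
\]
\end{cor}

\begin{rem}
The logarithm comes from repeated triple collisions: three walks started together meet again at time $j$ with probability of order $1/j$, and these terms add up until the correlation time $\beta^{-4}$. For Gaussian disorder the same mechanism suggests a term $\beta^{12}\log(1/|\beta|)$. Our error bound just fails to detect it, and we do not prove this.
\end{rem}

\begin{rem}
Comparison with the log-gamma polymer by matching moments is due to Krishnan and Quastel \cite{KQ}; see also \cite{Ran}. Lemma \ref{exact} below is a lattice version, for general weights, of the integration by parts with which Gu and Quastel \cite{GQ} proved the invariance of white noise for the stochastic Burgers equation. A semi-discrete version is in \cite{RSZZ}. In those models the identity is exact. Here it has an error at every time step, and the main work is to sum these errors over times much longer than $\beta^{-4}$.
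\end{rem}

\subsection{Organization of this paper}
\begin{itemize}
\item Section \ref{s2} deduces Theorem \ref{main} from three lemmas.
\item Section \ref{s3} contains a priori estimates and proves the first two lemmas.
\item Section \ref{s4} proves the third lemma, an approximate Stein identity, apart from one long-time estimate.
\item Section \ref{s5} proves that estimate.
\end{itemize}

\section{Proof of Theorem \ref{main}}\label{s2}

We fix a small $\e>0$ and take $v$ small depending on $\e$. Constants $C,c$ may depend on $\e$, while $A$ does not. All of them may change from line to line. A quantity is \emph{negligible}, written $\negl$, if it is $O(v^M)$ for every $M$.

\subsection{Comparison with the log-gamma polymer}

For a law $\nu$ of $\xi=\zeta-1$, let $\mathsf F(\nu)$ be the corresponding free energy. In a polymer with partition function $Z$, let $\rho_z$ be the probability of visiting the site $z$, and let $q_z$ be the same probability when $\zeta_z$ is replaced by $1$. Thus $\rho_z=q_z\zeta_z/(1+q_z\xi_z)$. If the sites of some set have the law $\nu_t=(1-t)\nu_0+t\nu_1$, then, summing over this set,
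\begin{equation}\label{interp}
\frac d{dt}Q[\log Z]=\sum_zQ\Big[\int\log(1+q_z\xi)\,(\nu_1-\nu_0)(d\xi)\Big].
\end{equation}

The log-gamma polymer has $\zeta=1/(s\Gamma)$, where $\Gamma$ is gamma distributed with shape $1+1/s$. This weight has mean $1$, variance $v$ and third central moment $4v^2/(1-v)$. By \cite{Sep}, its point-to-line free energy is
\begin{equation}\label{lg}
-\log(2s)-\frac{\Gamma'}{\Gamma}\Big(\frac{1+s}{2s}\Big)=-\frac{s^2}6+\frac{7s^4}{60}+O(s^6),
\end{equation}
where $\Gamma'/\Gamma$ is the digamma function.

Both this law and the given one satisfy $Q[|\xi|^{14}(1+\zeta^{-14})]\le Cv^7$. Each can be replaced by a law with the same first $13$ moments and with
\[
|\xi|\le A\sqrt v .
\]
Indeed, if $\eta$ has finite support, the given law already has this property. Otherwise, and for the log-gamma law, use the seven-point Gauss quadrature of $\xi/\sqrt v$, whose nodes converge as $\beta\to0$ from either side. In each time layer $\sum_zQ[q_z]\le C\sum_zQ[\rho_z]=C$. So \eqref{interp} and Taylor's formula show that the replacement changes $\mathsf F$ by $O(v^7)$. From now on $\nu_0$ and $\nu_1$ are these bounded versions of the log-gamma law and the given law.

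\subsection{A finite system and three lemmas}

Let $N=2\lfloor v^{-100}\rfloor$ and $N_0=2\lceil v^{-2}\rceil$. Layer $n$ consists of the sites $(n,x)$ with $n+x$ even. The layers $1\le n<N$ carry independent weights, with law $\nu_t$ if $N_0\le n\le N-N_0$ and law $\nu_0$ otherwise.

Let $Y$ be a two-sided random walk indexed by $2\mathbb Z$, with $Y(0)=0$ and step density proportional to $\cosh(y/2)^{-(1+s)/s}$. Put $f_0(x)=\exp(Y(x)-v^{10}|x|)$, and let $k_N$ be an independent copy of $f_0$. The measure $Q$ also averages over these boundary data. Define
\[
f_n=\zeta_{n,\cdot}\,Pf_{n-1},\qquad k_n=\zeta_{n,\cdot}\,Pk_{n+1},\qquad Z=(f_n,Pk_{n+1}).
\]
The polymer measure $\mu$ gives a path the mass $2^{-N}f_0(S_0)k_N(S_N)\prod_n\zeta_{n,S_n}/Z$. The system is symmetric under time reversal.

\begin{lem}\label{finite}
$|N^{-1}Q[\log Z]-\mathsf F(\nu_t)|\le Cv^{10}$.
\end{lem}

\begin{lem}\label{add}
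Let $0\le H\le1$ be a non-random function of $p$ paths, and let $z,z'$ be sites in layers $m,m'\in[N_0,N-N_0]$. Then
\begin{align*}
Q[\mu^{\otimes p}[H]\,\rho_z]&\le A_pv\,Q[\mu^{\otimes p}[H]]+\negl,\\
Q[\mu^{\otimes p}[H]\,\mu(z,z'\in S)]&\le A_pv\big(v+(1+|m-m'|)^{-1/2}\big)Q[\mu^{\otimes p}[H]]+\negl .
\end{align*}
\end{lem}

List the edges between layers $n$ and $n+1$ from left to right, and let $e_i$, $i\in\mathbb Z$, be their $\mu$-probabilities. Consecutive edges share a site, alternately in layer $n$ and in layer $n+1$. Put
\[
\rho_i=e_i+e_{i+1},\qquad d_i=e_{i+1}-e_i,\qquad G_i=\sum_{l\le i}e_l-\sum_{l>i}e_l ,
\]
so that $\rho_i$ is the mass of the shared site. Let $\partial_i$ be the derivative at $h=0$ under multiplying all $e_l$, $l>i$, by $e^h$ and renormalizing. Define
\[
D_iH=(d_i-s\rho_iG_i)H-2s\rho_i\,\partial_iH,\qquad \Av[X]=\frac1N\sum_{n=N_0}^{N-N_0-1}Q\Big[\sum_iX_i\Big].
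\]
Lemma \ref{add} gives $\Av[e^p]\le\Av[\rho^p]\le A_pv^{p-1}$. Finally, set
\[
g=\frac{1-v}{1+v}\,t\Delta=O(v^{3/2}),\qquad \E=\e|g|v^2\log\frac1v+v^{4-A\e}.
\]
Constants implied by $O(\E)$ and $O(\E/v)$ do not depend on $\e$.

\begin{lem}\label{stein}
\textup{(i)} If $H_i$ is a fixed polynomial in $G_{i-1},G_i,G_{i+1}$, then $\Av[DH]=O(\E/v)$.

\textup{(ii)} If $H_i=e_{i+l}G_{i+l'}$ with $l\in\{0,1\}$ and $l'\in\{-1,0,1\}$, then
\[
\Av[DH]=-\frac g{\sqrt3\,\pi}\log\frac1v\;\Av[\rho^3]+O(\E).
\]
\end{lem}

\subsection{The triple overlap}

We have $2\partial\rho=\rho G+d$, $2\partial d=dG+\rho$ and $2\partial G=G^2-1$. With $\varphi=1-3G^2$, it follows that
\begin{align}
D(G-G^3)&=d\,(G-G^3)-s\rho(1-G^2)(4G^2-1),\label{D1}\\
D(d\varphi)&=d^2\varphi-s\rho^2\varphi-s\rho d\,\big(2G\varphi-(1-G^2)\varphi'\big),\label{D2}\\
D(\rho G)&=(1-s)\rho dG+s\rho^2\varphi,\label{D3}\\
D(\rho d)&=(1-s)\rho d^2-s\rho^3-3s\rho^2dG.\label{D4}
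\end{align}
Note that $G_i-G_{i-1}=2e_i$. For a polynomial $\psi$, summation by parts and the trapezoidal rule therefore give
\begin{gather*}
\sum\rho\,\psi(G)=\int_{-1}^1\psi+O\Big(\sum e^3\Big),\qquad \sum d\,\psi(G)=-\frac12\sum(\rho^2+d^2)\psi'(G)+O\Big(\sum e^4\Big),\\
\sum\rho d\,\psi(G)=O\Big(\sum e^3\Big),\qquad \sum\rho dG=-2\sum e^3 .
\end{gather*}
Lemma \ref{stein}(i) applies to \eqref{D1} and \eqref{D2}. Since $\int_{-1}^1(1-x^2)(4x^2-1)dx=-4/15$, it yields
\[
\Av[(\rho^2+d^2)\varphi]=\frac{8s}{15}+O(\E/v),\qquad \Av[d^2\varphi]=s\Av[\rho^2\varphi]+O(\E/v).
\]
Hence $\Av[\rho^2\varphi]=8s/(15(1+s))+O(\E/v)$. Lemma \ref{stein}(ii), applied to \eqref{D3}, now gives
\[
\Av[e^3]=\frac{4s^2}{15}+\frac g{\sqrt3\,\pi}\log\frac1v\;\Av[\rho^3]+O(\E).
\]

Next, $2\rho_id_i=e_{i+1}(G_{i+1}-G_i)-e_i(G_i-G_{i-1})$. The logarithmic terms in Lemma \ref{stein}(ii) cancel for this function, so $\Av[D(\rho d)]=O(\E)$. Moreover $\rho_i^2d_i=\frac43(e_{i+1}^3-e_i^3)-\frac13d_i^3$, whence $|\sum\rho^2dG|\le A\sum e^4+\sum\rho d^2$. Thus \eqref{D4} gives $\Av[\rho d^2]=s\Av[\rho^3]+O(\E)$. Finally $\rho_i^3=4(e_i^3+e_{i+1}^3)-3\rho_id_i^2$, and we conclude that
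\[
\Av[\rho^3]=\frac{32}{15}s^2\Big(1-3s+\frac{8g}{\sqrt3\,\pi}\log\frac1v\Big)+O(\E).
\]

Integrating over $\zeta_z$ turns $\rho_z^3$ into $q_z^3(1+3v+O(|g|+v^2+vq_z))$. Since $\Av$ counts each layer twice,
\begin{equation}\label{I3}
\frac1N\sum_{z}Q[q_z^3]=\frac{16}{15}s^2\Big(1-6s+\frac{8g}{\sqrt3\,\pi}\log\frac1v\Big)+O(\E),
\end{equation}
where $z$ runs over the layers $N_0,\dots,N-N_0$.

\subsection{End of the proof}

Let $\Delta_4$ be the difference between the fourth moments of $\nu_1$ and $\nu_0$. The integral in \eqref{interp} equals $\Delta q_z^3/3+O(|\Delta_4|q_z^4+v^{5/2}q_z^5)$. Integrate over $t$ and use \eqref{lg}, \eqref{I3} and Lemmas \ref{finite} and \ref{add}. We obtain
\[
\Big|F-\Pi-\frac{64\,s^2\Delta^2}{45\sqrt3\,\pi}\log\frac1v\Big|\le A\Big(\e\Delta^2v^2\log\frac1v+|\Delta|v^{4-A\e}+|\Delta_4|v^3+v^6\Big).
\]
In all cases $\Delta_4=O(v^2)$. If $\kappa_3=0$, then $\Delta=O(v^2)$, and in the Gaussian case also $\Delta_4=O(v^3)$. Since $\e$ is arbitrary and $\log(1/v)\sim2\log(1/|\beta|)$, Theorem \ref{main} follows.\qed

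\section{Proof of Lemma \ref{finite} and Lemma \ref{add}}\label{s3}

We use the scales
\[
\Lambda=\log^2(1/v),\qquad T=2\lfloor v^{-2+\e}/2\rfloor,\qquad \ell=\sqrt T,\qquad R=\Lambda\ell .
\]

\subsection{Proof of Lemma \ref{finite}}

Changing the weights in $2N_0$ layers changes $\log Z$ by at most $CN_0$, so we may assume that all weights have law $\nu_t$. Put $\phi=Q[\log W_N]$ and $\vartheta=v^{10}$. Azuma's inequality gives $Q[W_N^\vartheta]\le e^{\vartheta\phi+C\vartheta^2N}$. Decompose $W_{lN}$ according to the positions at multiples of $N$ and use the subadditivity of $x\mapsto x^\vartheta$, as in \cite{CV}. This gives
\[
\frac\phi N\le\mathsf F(\nu_t)\le\frac\phi N+C\vartheta+\frac{\log(N+1)}{\vartheta N}.
\]
In the same way,
\[
Q\Big[\min_{|y|\le N}\log k_N(y)\Big]-C\le Q[\log Z]-\phi\le Q[\max\log k_N]+\vartheta^{-1}Q\Big[\log\sum f_0^\vartheta\Big]+C\vartheta N .
\]
Both outer expressions are $O(v^{10}N)$.\qed

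\subsection{Estimates on short time intervals}

Let $K_j(y)$ be the solution of the forward or backward recursion started from a unit mass at a given site, after $j$ steps and at displacement $y$. A \emph{bulk bridge} is a random walk bridge whose slope lies in $[-1/2,1/2]$.

\begin{lem}\label{mom}
Let $1\le j\le Cv^{-2}$ and $r\ge2$. Then
\begin{equation}\label{K}
\|K_j(y)-p_j(y)\|_r\le C_r(v^2j)^{1/4}\big(p_j(y)j^{-1/2}\big)^{1/2},\qquad \|\delta(K_j-p_j)(y)\|_r\le C_r\sqrt{v/j}.
\end{equation}
If $\Br$ is a mixture of bulk bridges of length $j$ and $W=\Br[\prod\zeta]$, then
\begin{equation}\label{W}
\|W-1\|_r\le C_r(v^2j)^{1/4},\qquad\|W^{-1}\|_r\le C_r .
\end{equation}
\end{lem}

\begin{proof}
We have $K_j(y)-p_j(y)=\sum_{i\le j}\sum_xp_{j-i}(y-x)\xi_{i,x}PK_{i-1}(x)$. Burkholder's inequality gives
\[
\|K_j(y)-p_j(y)\|_r^2\le C_rv\sum_{i,x}p_{j-i}(y-x)^2\|K_i(x)\|_r^2 .
\]
Iterate this, bound one factor of each $p^2$ by its supremum, and use \eqref{dir}. The first bound in \eqref{K} follows. For the second, replace $p_{j-i}$ by $\delta p_{j-i}$, and apply \eqref{pj} separately for $i\le j/2$ and $i>j/2$.

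By convexity it suffices to prove \eqref{W} for one bridge. The first bound in \eqref{K} also holds for a walk with drift $y/j\in[-1/2,1/2]$. This walk has the same bridges, and its kernel at $y$ is of order $j^{-1/2}$. This proves the first bound in \eqref{W}.

For the second we follow \cite{CTT}. Let $L$ be the number of meetings of two paths. By \eqref{over}, $Q[W^2]\le C$ and $\Br^{\otimes2}[L(1+v)^L]\le C/v$. Regard $\log W$ as a convex function of the bounded variables $v^{-1/2}\log\zeta_z$. By the Paley--Zygmund and Markov inequalities, with probability at least $c$ we have $W\ge1/2$ and $|\nabla\log W|\le C$. The supremum of the tangent planes at such points is a convex Lipschitz minorant of $\log W$. Talagrand's inequality for convex Lipschitz functions of bounded independent variables \cite[Corollary 4.10]{Led} gives $Q(\log W\le-x)\le Ce^{-cx^2}$.
\end{proof}

\begin{lem}\label{good}
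Outside an event of negligible probability, the following hold at all sites with $|x|\le N^3$.
\begin{enumerate}
\item[\rm(G1)] If $j\le v^{-2+\e/4}$ and $|y|\le\max(j/2,\Lambda\sqrt j)$, then $K_j(y)=p_j(y)(1+O(v^c))$.
\item[\rm(G2)] If $j\le10T$, then $|\delta(K_j-p_j)|\le v^{1/2-\e/2}j^{-1/2}$.
\item[\rm(G3)] For all $j$, $K_j\le e^\Lambda p_j$, and the paths that move farther than $\Lambda\sqrt j$ within $j$ steps have negligible total weight.
\item[\rm(G4)] $|\log f_n(x)-\log f_n(x')|\le v^c+v^{1-\e/4}|x-x'|$, and the same holds for $k_n$.
\end{enumerate}
Moreover, the paths that start outside $[-N^2/2,N^2/2]$ contribute at most $e^{-N^{3/2}}Z$ to $Z$.
\end{lem}

\begin{proof}
(G1)--(G3) follow from Lemma \ref{mom}, Markov's inequality and a union bound. (For $j\le\Lambda^3$, (G1) follows from $|\xi|\le A\sqrt v$.) The last assertion is due to the factor $e^{-v^{10}|x|}$, since the weights along a path contribute $e^{O(N)}$.

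For (G4), we may assume by \eqref{W} that $W\ge e^{-\Lambda}$ for all bulk bridges of length at most $N_0$. Cutting a long bridge into such pieces gives
\[
K_j(y)\ge p_j(y)e^{-C\Lambda(1+v^2j)}\qquad\text{for }|y|\le j/4.
\]
Say that $f$ has modulus $(a,b)$ if $|\log f(x)-\log f(x')|\le a|x-x'|+b$. Suppose that $f_m$ has modulus $(a,b)$ and that $D=C(aj+\sqrt{(b+\Lambda)j})\le j/5$. Up to a fraction $e^{-2\Lambda}$, the sum $P^jf_m(x)$ then comes from displacements at most $D$. On that range, neighboring values of $p_j$ have ratio $1+O(D/j)$. Hence
\begin{equation}\label{reg}
P^jf_m\text{ has modulus }(CD/j,0),\qquad |\log f_{m+j}-\log P^jf_m|\le C\Lambda(1+v^2j).
\end{equation}

We may assume that $f_0$ has modulus $(v^{1-\e/10},v^c)$, and $P^n$ preserves this modulus. Let $T_i=\lfloor v^{-2-i\e/10}\rfloor$. We claim that every $f_n$ has modulus $(C_iv^{1-\e/10},C\Lambda v^2T_i)$. For $n\le T_i$ this follows by comparing $f_n$ with $P^nf_0$. In particular, the claim holds once $T_i\ge N$. By \eqref{reg} with $j=T_{i-1}$, the claim for $i$ implies the claim for $i-1$. After a number of steps that depends only on $\e$, we reach $i=0$. (Each step shrinks the spatial range by at most $N$, so we start from a slightly larger range.)

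Apply \eqref{reg} once more, with $j=\lfloor v^{-2+\e/4}\rfloor$. Now $CD/j\le v^{1-\e/4}$, and (G1) improves the second bound in \eqref{reg} to $O(v^c)$. For $n<j$, compare with $P^nf_0$. This proves (G4), after decreasing $c$.
\end{proof}

We call this event the good event. We discard the paths that start outside $[-N^2/2,N^2/2]$. All sums below then have polynomially many terms in $1/v$, with polynomially bounded second moments. Negligible errors, and the complement of the good event, may therefore be dropped.

On the good event, $f_n$ and $k_n$ are constant up to a factor $1+O(v^c)$ on regions of width $CR$ and duration $CT$. Consequently,
\begin{equation}\label{rough}
\rho_z\le C/\ell,\qquad |\delta f_n|\le v^{1/2-\e}Pf_n\quad(n\ge T),
\end{equation}
and symmetrically for $k$. The second bound follows by writing $f_n$ in terms of $f_{n-T}$ and $K_T$, and using (G2).

\subsection{Proof of Lemma \ref{add}}

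Consider the layers within distance $v^{-2}$ of $m$ or $m'$. They form one block, or two blocks of length $O(v^{-2})$. By (G3) and (G4), we may condition $\mu$ on having slope at most $1/2$ across each block. Given the randomness outside the blocks, we then have $\mu=W^{-1}\prod\zeta\cdot\Br$. Here the product is over the blocks, and $\Br$ is a mixture of bulk bridges in each block.

Fix paths $\omega^1,\dots,\omega^p$, and let $Q^\omega$ be $Q$ biased by the product of their weights in the blocks. Let $L$ be the total overlap of a further path $S$ with them. Then $Q^\omega[\prod_S\zeta]\le e^{AvL}$. By Jensen's inequality and \eqref{over},
\[
Q^\omega[W^{-p}]\ge\Br[e^{AvL}]^{-p}\ge1/A .
\]
Biasing by a product of weights makes the weights stochastically larger, and $W^{-p-1}$ is decreasing in them. Therefore
\[
Q^\omega[W^{-p}\mu(z,z'\in S)]\le Q[W^{-p-1}]\,\Br[e^{AvL};\,z,z'\in S].
\]
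By \eqref{W} and \eqref{pin}, this is at most $Av(v+(1+|m-m'|)^{-1/2})$. Compare the two displays and sum over $\omega$ with the weight $H$. Taking $z=z'$ gives the first assertion of the lemma.\qed

\subsection{The last meeting time}

For two paths, let $n-\tau_n$ be their last meeting time in $[0,n]$, with $\tau_n=\infty$ if there is none.

\begin{lem}\label{last}
For $1\le j\le v^{-2}$, we have $N^{-1}\sum_{n=N_0}^{N-N_0}Q[\mu^{\otimes2}(\tau_n\le j)]\le Av\sqrt j$.
\end{lem}

\begin{proof}
Let $V_n(S)=\max_{n-j\le m\le n}|S_m-S_n|$. If $\tau_n\le j$ and $V_n(S')\le V_n(S)$, then $|S_n-S'_n|\le2V_n(S)$. By Lemma \ref{add}, the $n$th term is thus at most $Av\,Q[\mu[V_n]]$.

Jensen's inequality and \eqref{W}, applied in successive blocks, give $Q[W_N^{-1}]\le e^{Av^2N}$. Outside a negligible event, $\max k_N\sum f_0\le e^{v^2N}\min_{|y|\le N}k_N(y)$. Condition on such boundary data. The monotonicity used above gives $Q[Z^{-1}\prod_S\zeta]\le Q[Z^{-1}]$. So the annealed law of the increments of the polymer has density at most $e^{Av^2N}$ with respect to simple random walk.

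Let $n$ run through a progression of difference $j$. Under simple random walk, the variables $V_n^2/j$ are then independent and have a uniformly bounded exponential moment. By Jensen's inequality, their sum has annealed mean at most $A(v^2N+N/j)\le AN/j$. Averaging over the progressions finishes the proof.
\end{proof}

\section{Proof of Lemma \ref{stein}}\label{s4}

By time reversal, it suffices to treat the indices $i$ whose shared site lies in layer $n+1$. Call this site $(n+1,y)$.

\subsection{An exact identity}

We first allow more general terminal data. Let $u>0$ be a function on layer $n$, and let $a_{n+1}\ge0$ be a function on layer $n+1$. Put $Z=(f_n,u)$ and $k_n=\zeta u$, and extend $k$ and $a$ downwards by the backward recursion. Let $\mu$ be the corresponding polymer measure. Let $\alpha$ be the measure on paths with terminal weight $a_{n+1}$, also divided by $Z$. Its mass is $|\alpha|=(f_n,Pa_{n+1})/Z$. For $0\le m\le n$, define
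\[
M_m=\alpha[S_m-S_{m+1}]+s\,\alpha\otimes\mu[\sgn(S'_m-S_{m+1})].
\]

At a site $(m,x)$ we abbreviate $\bar f=Pf_{m-1}(x)$, $\delta f=\delta f_{m-1}(x)$, $\bar a=Pa_{m+1}(x)$, $\delta a=\delta a_{m+1}(x)$, and likewise for $k$. For $m=n$ we put $\bar k=u$. Set
\[
w(a,k)=\bar k\,\delta a-\bar a\,\delta k .
\]
Let $Z_x$ be $Z$ with $\zeta_{m,x}$ replaced by $1$, so that $q_x=\bar f\bar k/Z_x$. Let $g_m=g$ for $m\ge N_0$, and $g_m=0$ otherwise.

\begin{lem}\label{exact}
For $1\le m<n$ we have $Q[M_{m-1}-M_m]=Q[J_m+E_m]$, even conditionally on $f_{m-1},a_{m+1},k_{m+1}$, where
\[
J_m=\frac{2g_m}{3Z^3}\sum_x\bar f^3\,\bar k\,w(a,k),\qquad E_m=\frac{g_m}{Z^3}\sum_x\mathcal R_x+v^2\sum_x\frac{\delta(fa)}{Z_x}q_x^3\chi_1(q_x).
\]
The function $\chi_1$ and each of its derivatives are bounded on $[0,1]$, uniformly in $v$. The polynomial $\mathcal R_x$ is homogeneous of degree $3$ in $(\bar f,\delta f)$, $1$ in $(\bar a,\delta a)$ and $2$ in $(\bar k,\delta k)$, and each of its monomials contains at least three $\delta$'s. For $m=n$, formula \eqref{chi} below holds.
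\end{lem}

\begin{proof}
If $S'_m\ne S_m$, the signs in $M_{m-1}$ and $M_m$ agree. If $S_m'=S_m=x$, their difference is $S'_{m-1}+S_{m+1}-2x$. Given the site at time $m$, the previous step has the same law under $\alpha$ and $\mu$. Also,
\[
\alpha[S_{m-1}+S_{m+1}-2x;\,S_m=x]=\zeta_x\,\delta(fa)/Z,
\]
where $\delta(fa)=\bar a\delta f+\bar f\delta a=\delta(f_{m-1}a_{m+1})(x)$. The sum of $\delta(fa)$ over $x$ telescopes to zero. Hence
\[
M_{m-1}-M_m=\sum_x\delta(fa)\,\frac{\zeta_x(1+s\rho_x)-1}Z .
\]
Integrate the $x$th term over $\zeta_x$, using $Z=Z_x(1+q_x\xi_x)$. This gives
\begin{equation}\label{chi}
Q[M_{m-1}-M_m]=Q\Big[\sum_x\frac{\delta(fa)}{Z_x}\chi(q_x)\Big],\qquad \chi(q)=Q\Big[\frac\xi{1+q\xi}+\frac{sq(1+\xi)^2}{(1+q\xi)^2}\Big].
\end{equation}
The coefficient of $q$ in $\chi$ is $s(1+v)-v=0$. The coefficient of $q^2$ is $(1-2s)Q[\xi^3]-4sv=g_m$. The rest is $v^2q^3$ times a function with bounded derivatives.

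Since $Q[(1+q\xi)^{-3}]=1+O(vq^2)$, we may replace $g_mq_x^2/Z_x$ by $g_m\bar f^2\bar k^2/Z^3$, at the price of changing the last function. Now put
\[
\mathcal R_x=\bar f^2\bar k^2\,\delta(fa)-\tfrac23\bar f^3\bar k\,w(a,k)-\tfrac13\delta(f^3ak^2).
\]
The last term sums to zero. When we expand it using $f(x\pm1)=\bar f\pm\delta f$ and the analogous formulas, only monomials with an odd number of $\delta$'s occur. Those with a single $\delta$ cancel against the first two terms.
\end{proof}

Let $\mu'$ and $k'$ be defined by another terminal function $u'$, still with normalization $Z$. Exchanging two paths between time $m$ and their next meeting, as in the Karlin--McGregor formula, gives
\begin{equation}\label{KM}
\zeta_{m,x}^2\,\bar f^2\,w(a,k')/Z^2=\alpha\otimes\mu'\big[S_{m+1}-S'_{m+1};\ \tau_n=n-m,\ S_m=x\big].
\end{equation}
In particular,
\begin{equation}\label{tanaka}
\sum_{m<n}\sum_x\bar f^2|w(a,k)|/Z^2\le C|\alpha| .
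\end{equation}

\subsection{Test functions}

Now take $a_{n+1}=k_{n+1}(y)1_{\{y\}}$. Let $\partial$ be the derivative at $h=0$ under multiplying $f_n$ to the right of $y$ by $e^h$, and put
\[
\mathcal S=\partial-\frac{1+s}{2s}\,\frac{\delta f_n(y)}{Pf_n(y)} .
\]
Direct differentiation shows that $M_n=-2s\,\mathcal S|\alpha|$ for every $u$. For $u=Pk_{n+1}$, it also shows that $D_iH=-2s\,\mathcal S(\rho_iH)$.

Let $u=Pk_{n+1}$. It suffices to treat monomials $H=\prod_{l=1}^pZ^{(l)}/Z$, where $Z^{(l)}=(f_n,u^{(l)})$ and $|u^{(l)}|\le u$. In case (ii), $p=2$, the function $u^{(1)}$ represents the edge into $(n+1,y)$, and $u^{(2)}$ represents $G$. We call $u^{(1)}$ \emph{local} in that case. Let $k^{(l)}$ be the backward solution from $u^{(l)}$.

Let $\T$ be the operation of replacing $u$ by $u+\sum h_lu^{(l)}$ and applying $\frac{(-1)^p}{p!}\partial_{h_1}\cdots\partial_{h_p}$ at $h=0$. Then $\T|\alpha|=\rho_iH$, and so $D_iH=\T M_n$. Lemma \ref{exact} gives
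\begin{equation}\label{dec}
Q[D_iH]=Q[\T M_0]-Q[\T(M_{n-1}-M_n)]-\sum_{m=1}^{n-1}Q[\T J_m+\T E_m].
\end{equation}
We sum this over $y$ and average over $n$. Below, $\rho=\rho_{n+1,y}$ always refers to the original system.

At time $0$, $\mathcal S$ is the integration by parts operator for the corresponding step of $Y$, up to an error $O(v^{10}/s)$ caused by the drift. The quantity $\T M_0$ is a sum over the sites of layer $1$ of terms $-2s\mathcal S(\cdot)$, whose arguments have total size at most $\rho$. Hence $|Q[\T M_0]|\le Cv^{10}Q[\rho]$.

By \eqref{chi}, the second term in \eqref{dec} is at most $CQ[|g|\rho^3+v^2\rho^4]$ in absolute value. These two terms contribute $O(\E)$.

\subsection{The terms $J_m$}

Each term of $\T J_m$ involves three paths through a common site $(m,x)$, and possibly further paths coming from factors $Z^{(l)}/Z$. The first path ends at $(n+1,y)$. By \eqref{KM}, we may assume that $(m,x)$ is the last meeting of the first two paths. All the measures involved are dominated by $\mu$.

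In case (i), apply Lemma \ref{add} to the third path. The events of last meeting at the various sites are disjoint, so the total contribution is $O(|g|v)$.

In case (ii), the local path also passes through $(n+1,y)$. If it is not the third path, two applications of Lemma \ref{add} give $O(|g|v^2)$. Suppose that it is the third path. By the second bound in Lemma \ref{add} and by Lemma \ref{last}, the times $m\le n-T$ contribute at most
\[
A|g|v\,\frac1N\sum_nQ\big[\mu^{\otimes2}[v+\tau_n^{-1/2};\,\tau_n\ge T]\big]\le A|g|v^2\big(1+\log(v^{-2}/T)\big)=O(\E).
\]
What remains is, for $1\le j=n-m<T$,
\begin{equation}\label{mainterm}
\frac{g_m}{3Z^3}\sum_x\bar f^3\,\bar k^{(1)}\Big(w(a,k^{(2)})-3\frac{Z^{(2)}}Z\,w(a,k)\Big).
\end{equation}
We may replace $g_m$ by $g$, since this affects only $T$ values of $n$.

Write \eqref{mainterm} as a sum over three or four paths, using \eqref{KM}, and condition on $f_{n-T}$ and $k_{n+1}$. As in the proof of Lemma \ref{add}, $\mu=W^{-1}\prod\zeta\cdot\Br$ in the intermediate layers. By \eqref{over}, we may discard the configurations whose overlaps exceed $v^{-1+\e/4}$. For any other configuration of $r\le4$ paths,
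\[
Q\Big[W^{-r}\prod_{\rm paths}\prod\zeta\Big]=1+O(v^c).
\]
Indeed, the product of the weights has mean $1+O(v^c)$. Under the biased law, the mean of $W^{-r}$ lies between $\Br[e^{AvL}]^{-r}$ and $Q[W^{-r}]$, and both are $1+O(v^c)$. By (G4), we may also replace $f_{n-T}$ and $k_{n+1}$ by constants near $y$, with the same relative error for each configuration.

The sum of the absolute values of the terms is then at most $C|g|\rho^3/j$. This is because two walks avoid each other for $j$ steps with probability $O(j^{-1/2})$, and the kernel of the local path is $O(j^{-1/2})$. So these replacements cost $O(v^c|g|v^2\log T)=O(\E)$ in total.

After the replacements, we undo the cancellation \eqref{KM}. Up to constant factors and bounded shifts, $a$ becomes $p_j$, $k^{(1)}$ becomes $p_j/2$, $k$ becomes $1$, and $k^{(2)}$ becomes $\Psi_j=-P^j\sgn$. By \eqref{triple}, the expectation of \eqref{mainterm} is replaced by
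\[
\Big(\frac1{2\sqrt3\,\pi}+o(1)\Big)\frac gj\,Q[\rho^3]\qquad(j\to\infty).
\]
Since $\log T=(2-\e)\log(1/v)+O(1)$, summation over $j$ gives the main term of Lemma \ref{stein}(ii), with an error $O(\E)$.

\subsection{The terms $E_m$}

First let $j=n-m<T$. Normalize $f$ and $k$ to be of order one near $(n,y)$, so that $Z^{-1}$ is of order $\rho$. Only $|x-y|\le2\Lambda\sqrt j$ matters. Put $\gamma_j=j^{-1/2}+v^{1/2-\e}$. By (G1), (G2), \eqref{rough} and \eqref{pj}, we have the following bounds.
\begin{itemize}
\item The functions $f$, $k$ and $k^{(l)}$ are $O(1)$, and their $\delta$'s are $O(\gamma_j)$.
\item $\sum_x\bar a\le C$ and $\sum_x|\delta a|\le C\gamma_j$.
\item For a local function, $k^{(1)}$, $\delta k^{(1)}$ and $Z^{(1)}/Z$ each gain a further factor $j^{-1/2}$.
\end{itemize}
Hence $|\T E_m|\le C(|g|\rho^3\gamma_j^3+v^2\rho^4)$ in case (i), with an extra factor $j^{-1/2}$ in case (ii). After summation over $j$ and $y$, the expectation is $O(v^{3-2\e})$ in case (i), and $O(|g|v^2+v^4)$ in case (ii). Both bounds are admissible.

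For the earlier times we need the following lemma, which is proved in Section \ref{s5}.

\begin{lem}\label{far}
Replace $u$ by $u+\sum h_lu^{(l)}$, where $0\le h_l\le1/(2p)$ and a local function is first multiplied by $\ell$. Then
\[
\Big|\sum_{m\le n-T}Q[E_m]\Big|\le v^{3-A\e}Q[\rho]+\negl .
\]
\end{lem}

To pass to derivatives in $h$, we use a standard interpolation inequality on a fixed cube, with step $v^\e$:
\begin{equation}\label{LK}
\|\nabla^p\phi\|_\infty\le C_r\big(v^{-p\e}\|\phi\|_\infty+v^{(r-p)\e}\|\nabla^r\phi\|_\infty\big)\qquad(r>p).
\end{equation}
If $\|\nabla^r\phi\|_\infty\le C_rv^{-C}$ for all $r$, the second term contributes only a negligible error.

On the good event, $|k^{(l)}_m|\le k_m$, and for a local function $\ell k^{(1)}_m\le Ck_m$ when $m\le n-T/2$. Thus the modified $k_m$ is comparable to the original one at those times, and each $h$-derivative of $E_m$ is bounded. Off the good event, the $r$th derivatives are at most $C_r\ell^r$. So \eqref{LK} applies to the sum in Lemma \ref{far}. After summation over $y$, it gives $v^{3-A\e}$ in case (i) and $\ell^{-1}v^{3-A\e}\le v^{4-A\e}$ in case (ii). This completes the proof of Lemma \ref{stein}.\qed

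\section{Proof of Lemma \ref{far}}\label{s5}

A single term $E_m$ is of size at most about $v^5$, but there are up to $N$ terms. Their accumulation reflects the fact that the velocity in $M_m$ is not exactly conserved. We compare this velocity with the response to a lattice translation of the left part of the system. That response is exactly conserved as long as at most one path is near the dividing point.

\subsection{Velocity and translation}

Call $k>0$ \emph{tame} if $k(x')\le Ce^{|x-x'|/R}k(x)$ for all $x,x'$ in the range under consideration. Consider a block of layers from $n_*-2T$ to $n_*$. Fix a non-random $f\ge0$ on the bottom layer, with $f\neq0$, a tame $k$ on the top layer, and a cut point $x_0$. Let $a$ and $a'$ be the backward solutions from $k1_{\{x\le x_0\}}$ and $k1_{\{x>x_0\}}$. At the middle time $m=n_*-T$, put
\[
Z^\pm=\big(f_m(\cdot\pm2),Pa_{m+1}\big)+\big(f_m,Pa'_{m+1}\big),\qquad I=\frac14\log\frac{Z^+}{Z^-}.
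\]
For any $m$, let $U_m=\alpha\otimes\mu[\sgn(S'_m+S'_{m+1}-S_m-S_{m+1})]$. The sign here differs from the sign in $M_m$ only when the two paths use the same edge. From this, and from the argument in Lemma \ref{exact}, we get
\begin{align}
M_m-sU_m&=\frac{(\delta f_m,a_{m+1})}Z+\frac s2\,\frac{(\delta(f_m^2),a_{m+1}k_{m+1})}{Z^2},\label{MU}\\
U_m-U_{m-1}&=-\frac1{2Z^2}\sum_xf_m(x)^2\,w(a,k).\label{UU}
\end{align}
Averaging over the weights in the block, define
\[
\Cc(f,k,x_0)=Q[M_m-sU_m-I],\qquad m=n_*-T .
\]

\begin{lem}\label{C}
We have $|\Cc|\le v^{3-2\e}$ and
\[
|\Cc(f,k,x_0)-\Cc(f,k,x_0-2)|\le v^{3-2\e}\,\frac{k(x_0)\sum_{|x-x_0|\le2R}f(x)}{\ell\,(f,k)}+\negl .
\]
\end{lem}

\begin{proof}
Normalize so that $Q[Z]=1$. Then $(f,k)$ is of order one. By Lemma \ref{mom} and \eqref{pj}, $Z$ and $Z^\pm$ equal $1+O(v^c)$ in every $L^r$ and have bounded negative moments. We may therefore replace $\log$ by a Taylor polynomial at $1$, the function $1/x$ by the derivative of this polynomial, and $1/x^2$ by a Taylor polynomial. The error is smaller than any prescribed power of $v$ if the degrees are large enough. By \eqref{MU}, it remains to estimate the expectations of
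\begin{equation}\label{mono}
\tfrac14\big((Z^+)^r-(Z^-)^r\big)-rZ^{r-1}(\delta f_m,a_{m+1})\quad\text{and}\quad sZ^{r-2}\big(\delta(f_m^2),a_{m+1}k_{m+1}\big).
\end{equation}
These are multilinear forms in the bottom and top data of $r$ paths. We claim that their kernels are bounded by
\begin{equation}\label{kernel}
C_r\,\ell^{-r}\,T^{-3/2}\log^2T .
\end{equation}
By \eqref{K}, we may discard the terms in which some path has displacement larger than $2R$. Summing \eqref{kernel} against $f$ and the tame $k$ then loses only a power of $\Lambda$. Moving the cut changes the top data only at $x_0$. So both assertions follow from the claim.

Fix the $r$ starting points, and let $\psi_j$ be the expectation of the tensor product of the $r$ kernels $K_j$. Then $\psi_j=P^{\otimes r}\psi_{j-1}+\phi_j$. Here $\phi_j$ is a sum of functions, each supported on a hyperplane $\{x_l=x_{l'}\}$ and bounded there by $Cv\psi_j$. By \eqref{K} and H\"older's inequality, each of these has $\ell^1$-norm at most $Cvj^{-1/2}$ and $\ell^2$-norm at most $Cvj^{-r/4-1/4}$.

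Take Fourier transforms, with variable $\theta\in[-\pi/2,\pi/2]^r$. The multiplier $|\theta|^{3/2}\prod_l\cos^i\theta_l$ has norm at most $Ci^{-r/4-3/4}$ from $\ell^1$ to $\ell^2$. On functions supported on a hyperplane, its norm from $\ell^2$ to $\ell^2$ is at most $C/(1+i)$, because their Fourier transforms have constant modulus in the normal direction. Use the first bound for $j\le T/2$ and the second for $j>T/2$ in Duhamel's formula. Since $v\le T^{-1/2}$, we get
\begin{equation}\label{H32}
\|\psi_T\|_2\le CT^{-r/4},\qquad \big\||\theta|^{3/2}\hat\psi_T\big\|_2\le CT^{-r/4-3/4}\log T .
\end{equation}
The same bounds hold for the function $\psi'$ obtained from the $r$ end points in the upper half of the block.

Let $\mathcal L$ be the set of paths that end to the left of the cut. The first kernel in \eqref{mono} is the pairing of $\psi_T$ and $\psi'$ through the multiplier
\[
\sqrt{-1}\,\Big(\frac12\sin\Big(2\sum_{l\in\mathcal L}\theta_l\Big)\prod_l\cos\theta_l-\sum_{l\in\mathcal L}\sin\theta_l\prod_{l'\ne l}\cos\theta_{l'}\Big)=O(|\theta|^3).
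\]
So \eqref{H32} gives \eqref{kernel}.

The second kernel is $s$ times a pairing of the restrictions of $\psi_T$ and $\psi'$ to $\{x_1=x_2\}$, with one difference along that hyperplane. We use the trace inequality
\[
\big\||\theta'|^{1/2}\widehat{\psi|_{x_1=x_2}}\big\|_2\le C\big\||\theta|\hat\psi\big\|_2,
\]
which is the Cauchy--Schwarz inequality in the normal frequency. By \eqref{H32}, the right side is at most $CT^{-r/4-1/2}\log T$. This gives \eqref{kernel} again.
\end{proof}

\subsection{Two consecutive blocks}

Now let $f$ be given on layer $n_*-4T$, and keep $k$, $x_0$ and $a$ as above. On layer $n_*-2T$, the ratio $\Phi=a/k$ decreases from $1$ to $0$, since the backward recursion preserves the monotonicity of ratios. So $\varpi(x_1)=\Phi(x_1)-\Phi(x_1+2)$ is a probability vector, and on that layer $a=\sum_{x_1}\varpi(x_1)k1_{\{x\le x_1\}}$. Define
\[
\Bc(f,k,x_0)=Q\Big[\sum_{n_*-3T<m\le n_*-T}E_m+\Cc(f_{n_*-2T},k,x_0)-\sum_{x_1}\varpi(x_1)\,\Cc(f,k_{n_*-2T},x_1)\Big].
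\]

\begin{lem}\label{B}
Let $b=\sum_{|x-x_0|\le30R}f(x)k(x)/(f,k)$. Then $|\Bc|\le v^{3-A\e}b^2+\negl$.
\end{lem}

\begin{proof}
\emph{Step 1: a uniform bound.} Put $\mathfrak m(x)=\ell^{-1}\sum_{|x'-x|\le2R}f(x')k(x')/(f,k)$, so that $\sum\mathfrak m^r\le C\Lambda\ell^{1-r}$. By (G1)--(G3), at the times in question and up to negligible errors,
\[
\bar fk/Z\le C\mathfrak m,\quad |\delta f|k/Z\le v^{1/2-\e}\mathfrak m,\quad \bar a,\bar k\le Ck,\quad |\delta a|,|\delta k|\le v^{1/2-\e}k .
\]
Here $k$ denotes the top data near $x$. Since $\mathcal R_x$ contains three $\delta$'s and $|g|\le Cv^{3/2}$, we get $|E_m|\le v^{5-A\e}$. With Lemma \ref{C}, this gives $|\Bc|\le v^{3-A\e}$ for every $f$. The lemma follows if $b\ge1/2$.

\emph{Step 2: reduction to second order vanishing.} Let $0<b<1/2$; the case $b=0$ follows by continuity. Multiply $f$ on the window $|x-x_0|\le30R$ by $\vartheta/b$, where $\vartheta\in[0,1]$, and call the resulting value $\Bc(\vartheta)$. The inner product $(f,k)$ changes by at most a constant factor. The moment bounds of Lemma \ref{mom} therefore show that $|\Bc^{(r)}(\vartheta)|\le C_rv^{-C}$ for every $r$. By Step 1 and \eqref{LK}, $|\Bc''|\le v^{3-A\e}$. The original $f$ corresponds to $\vartheta=b$. So it suffices to show that $\Bc(0)$ and $\Bc'(0)$ are negligible.

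The quantities $M_m$ and $U_m$ are linear in $a$. Hence Lemma \ref{exact} gives
\[
\Bc=-Q\Big[\sum_mJ_m+s\,(U_{n_*-T}-U_{n_*-3T})+I-\sum_{x_1}\varpi(x_1)I_{x_1}\Big].
\]
Here $I$ has its cut $x_0$ at time $n_*$ and its translation at time $n_*-T$. The quantity $I_{x_1}$ has its cut $x_1$ at time $n_*-2T$ and its translation at time $n_*-3T$.

By \eqref{UU}, the terms $J_m$ and the increments of $U$ contain the factor $\bar f^2w(a,k)=\bar f^2w(a,a')$. This is negligible unless $|x-x_0|\le5R$. At such sites, $\bar f$ is proportional to $\vartheta$ up to a negligible error. These terms are therefore $O(v^{-C}\vartheta^2)+\negl$.

\emph{Step 3: the translation terms.} We show that
\begin{equation}\label{transl}
Q\Big[\log Z^\pm-\sum_{x_1}\varpi(x_1)\log Z^\pm_{x_1}\Big]
\end{equation}
has negligible value and derivative at $\vartheta=0$, where $Z_{x_1}^\pm$ are the partition functions in $I_{x_1}$. Remove from all partition functions, including those that define $\varpi$, the paths that move farther than $R$ during one of the four intervals of length $T$. By (G3), this has a negligible effect. Now $\varpi$ is supported within $3R$ of $x_0$, has sum one, and depends only on the weights within $5R$ of $x_0$.

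A path that starts farther than $15R$ from $x_0$ stays farther than $10R$ from it. If it is on the right, it is never translated. If it is on the left, it is translated once, at time $n_*-T$ in $Z^\pm$ and at time $n_*-3T$ in $Z^\pm_{x_1}$. The two cases are carried into each other by translating the weights of the left region in the intermediate layers, which preserves their law. Thus the contributions of all these starting points have the same joint law in $Z^\pm$ and in $Z^\pm_{x_1}$. They do not depend on $x_1$ and are independent of $\varpi$. It follows that \eqref{transl} vanishes at $\vartheta=0$, and that these starting points contribute nothing to its derivative.

Finally, consider a starting point within $15R$ of $x_0$. Its contribution to the derivative is its partition function divided by the value of $Z^\pm$, or $Z^\pm_{x_1}$, at $\vartheta=0$. The numerator and $\varpi$ depend on the weights within $20R$ of $x_0$, and the denominator on those beyond $25R$. So the expectation factorizes. The numerator is linear in the cut data, and averaging it against $\varpi$ restores $a$. Its expectation is then the same in both cases, because translations commute with the averaged kernels. Hence the derivative also vanishes.
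\end{proof}

\subsection{Summation over the blocks}

We return to the setting of Lemma \ref{far}, in which $|\alpha|\le C\rho$. On the good event, the modified $k_m$ is tame for $m\le n-T/2$. For $m\le n-T$, (G2) gives $|\delta k|\le v^{1/2-A\e}\bar k$. Writing $a_{m+1}$ in terms of $a_{m+T}$, we likewise get $\sum_x\bar f|\delta a|/Z\le v^{1/2-A\e}|\alpha|+\negl$. Together with \eqref{rough}, this shows that
\[
|E_m|\le v^{5-A\e}|\alpha|+\negl\qquad(m\le n-T).
\]
(For $m<N_0$ no gradient bound is needed, since $g_m=0$.) We may therefore omit any $CT$ values of $m$. In particular, we may assume that $n>10T$.

Choose $n_0\in(n-3T,n-T]$ and let $n_i=n_0-2Ti$ for $0\le i\le i_*$, where $2T\le n_{i_*}<4T$. On layer $n_i$, put $\Phi_i=a/k$ and $\varpi_i(x)=\Phi_i(x)-\Phi_i(x+2)$. These functions have finite support, and $a=\sum_x\varpi_i(x)k1_{\{\cdot\le x\}}$. Let
\[
\Cc_i=\sum_x\varpi_i(x)\,\Cc(f_{n_i-2T},k_{n_i},x),\qquad \Bc_i=\sum_x\varpi_i(x)\,\Bc(f_{n_i-4T},k_{n_i},x).
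\]
The data in these expressions are independent of the weights in the corresponding blocks. By linearity in $a$,
\[
\sum_{n_{i_*}-T<m\le n_0-T}Q[E_m]=Q\Big[\Cc_{i_*}-\Cc_0+\sum_{i<i_*}\Bc_i\Big].
\]
Summation by parts, Lemma \ref{C} and (G4) give
\[
|\Cc_i|\le v^{3-A\e}\sum_x\Phi_i(x)\,\mu(S_{n_i}=x)+\negl=v^{3-A\e}|\alpha|+\negl .
\]
By (G4), the window mass $b$ in Lemma \ref{B} is at most $CR\,\mu(S_{n_i}=x)$. At the site $(n_i-1,x+1)$ we have $|w(a,k)|=\frac12k_{n_i}(x)k_{n_i}(x+2)|\varpi_i(x)|$. Hence
\[
|\Bc_i|\le v^{3-A\e}R^2\sum_{\text{layer }n_i-1}\bar f^2|w(a,k)|/Z^2+\negl .
\]
Average over the $2T$ choices of $n_0$. Each layer then occurs at most once, with weight $1/(2T)$. By \eqref{tanaka}, the average of $\sum_i|\Bc_i|$ is at most $Cv^{3-A\e}(R^2/T)|\alpha|+\negl$. Since $R^2/T=\Lambda^2$, Lemma \ref{far} follows.\qed

\appendix
\section{Some formulas for the random walk kernel}

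We have $p_j(y)\le e^{-y^2/(2j)}$ and $\delta p_j(y)=-\frac y{j+1}p_{j+1}(y)$. Together with Stirling's formula, the second identity gives
\begin{equation}\label{pj}
\sup p_j+\sum|\delta p_j|\le\frac A{\sqrt{1+j}},\qquad \sup|\delta p_j|\le\frac A{1+j}.
\end{equation}
With $i_0=0$ and $i_{r+1}=j$, comparison with a Dirichlet integral gives
\begin{equation}\label{dir}
\sum_{0<i_1<\dots<i_r\le j}\ \prod_{l=0}^r(1+i_{l+1}-i_l)^{-1/2}\le\frac{A^{r+1}j^{(r-1)/2}}{\Gamma(\frac{r+1}2)} .
\end{equation}

A bulk bridge $\Br$ of length $j$ is a walk with drift in $[-1/2,1/2]$, conditioned to end at its mean. So the probability that it visits given sites at times $i_1<\dots<i_r$ is at most $A^{r+1}\sqrt j$ times the product in \eqref{dir}. Let $L$ be its overlap with a bounded number of fixed paths. Expanding $e^{\kappa L}$ as a product over time and using \eqref{dir}, we obtain, for $0\le\kappa\sqrt j\le A$,
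\begin{align}
\Br[e^{\kappa L}]&\le1+A\kappa\sqrt j,\label{over}\\
\Br[e^{\kappa L};\,S_m=x,\,S_{m'}=x']&\le Aj^{-1/2}(1+|m-m'|)^{-1/2}.\label{pin}
\end{align}
In \eqref{pin}, the times $m,m'$ are at distance at least $j/A$ from both ends.

Finally, let $\mathsf n_j$ be the centered Gaussian density with variance $j$, and let $\Psi_j=-P^j\sgn$. On the appropriate parity class, the local limit theorem replaces $p_j$ by $2\mathsf n_j$, $\delta p_j$ by $2\mathsf n_j'$, $\delta\Psi_j$ by $-2\mathsf n_j$, and sums by $\frac12\int$. After an integration by parts,
\begin{equation}\label{triple}
\sum p_j\,(\Psi_j\,\delta p_j-p_j\,\delta\Psi_j)\sim6\int\mathsf n_j^3=\frac{\sqrt3}{\pi j},\qquad \sum p_j\,\delta p_j=o(1/j).
\end{equation}
These asymptotics are unchanged by bounded shifts of the time and space arguments of the individual factors, which we choose so that the parities match.

\end{document}
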